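\documentclass[11pt]{amsart}

\usepackage{amssymb,amsfonts}
\usepackage{enumerate}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{crit}[theorem]{Criterion}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\is}{\mathrm{is}}
\DeclareMathOperator{\CCor}{cor}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\HM}{HM}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}

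\begin{document}

\begin{center}
{\Large \textbf{Motivic equivalence of smooth projective varieties}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}

{\small \textsc{Abstract.} The isotropic part of a motive modulo $p$ is what remains after discarding the summands which come from varieties with no zero-cycle of degree prime to $p$. We prove that the homological motives modulo $p$ of arbitrary smooth projective varieties are determined by their isotropic parts over the extensions of the base field. Criteria of this kind were known for quadrics and for large classes of projective homogeneous varieties. The proof rests on a theory of upper motives which requires no group action and no splitting field. As applications we obtain criteria of motivic equivalence for semisimple groups with arbitrary $\ast$-action, and for torsors under abelian varieties.}

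\vspace{1cm}

Throughout, $p$ is a prime and $F$ is a field of characteristic different from $p$. A \emph{variety} is a smooth projective scheme over a field, not necessarily connected. It is \emph{$p$-isotropic} if it has a zero-cycle of degree prime to $p$, and \emph{$p$-anisotropic} otherwise. Two connected varieties are \emph{$p$-equivalent} if each is $p$-isotropic over the function field of the other.

Let $\CM(F;\Fp)$ be the category of covariant Chow motives with coefficients in $\Fp$ (see \cite{EKM}). A morphism is \emph{homologically trivial} if its class in \'etale cohomology with coefficients in $\Fp$ vanishes over an algebraic closure $\bar F$. We denote by $\HM(F)$ the idempotent completion of the quotient of $\CM(F;\Fp)$ by these morphisms. Unless we say ``Chow motive'', a \emph{motive} is an object of $\HM(F)$. The motive of $X$ is written $M(X)$, and $\one=M(\Spec F)$.

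\'Etale homology over $\bar F$ is a faithful tensor functor $H_*$ from $\HM(F)$ to finite-dimensional graded $\Fp$-vector spaces. Hence the groups of morphisms in $\HM(F)$ are finite, and the Krull--Schmidt theorem holds. Since $H_*$ is unchanged by field extensions, the functors $M\mapsto M_K$ are faithful. We write $\nu(M)$ for the lowest degree in which $H_*(M)$ is nonzero, with $\nu(0)=\infty$.

For a finite separable extension $E/F$, the corestriction $\CCor_{E/F}$ regards an $E$-variety as an $F$-variety, and $\Res_{E/F}$ is the Weil transfer. Corestriction extends to motives. It satisfies the projection formula $\CCor(S\otimes M_E)\simeq \CCor(S)\otimes M$. It also satisfies the base change formula $(\CCor S)_K\simeq\bigoplus_i\CCor_{K_i/K}(S_{K_i})$, where $E\otimes_FK=\prod_iK_i$.

\begin{df}
A motive is \emph{supported on} a variety $Y$ if it is a direct summand of $N\otimes M(Y)$ for some motive $N$. The \emph{isotropic part} $M^{\is}$ of a motive $M$ is the sum of those terms of a complete decomposition of $M$ which are supported on no $p$-anisotropic variety.
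\end{df}

The isotropic part is well defined up to isomorphism. The idea of discarding anisotropic varieties is that of Vishik's isotropic motives \cite{isomot}. Our main result, Theorem \ref{main}, asserts that two motives $M$ and $N$ are isomorphic as soon as $(M_K)^{\is}\simeq (N_K)^{\is}$ for every field extension $K/F$. Thus the anisotropic summands, all of which are invisible over $F$, are always recovered from the way they become isotropic.

For quadrics the isotropic part records the Witt index, and this statement is Vishik's criterion \cite{vish}. De Clercq \cite{dec} extended that criterion to $p$-inner semisimple groups by means of higher Tits $p$-indices. The strongest earlier results known to us are the classification by higher Tate traces of De Clercq and Qu\'eguiner-Mathieu \cite{traces}, and its variant for $p'$-inner groups, obtained with Karpenko \cite{aupper}. These works concern projective homogeneous varieties, and they rely on an explicit list of the indecomposable summands \cite{upper,outer}. No such list is available in general. We replace it by arguments modelled on the work of Green \cite{green} and Conlon \cite{conlon} in modular representation theory.

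Two limits should be stated at once. First, the general theorem concerns homological motives. It gives an isomorphism of Chow motives when their homologically trivial endomorphisms are nilpotent, as for projective homogeneous varieties, and we make no claim about other Chow motives. Second, the theorem has no content over an algebraically closed field, where every motive is its own isotropic part.

\section{Upper motives and function fields}

For a variety $Y$, we denote by $\varepsilon:M(Y)\to\one$ and $\Delta:M(Y)\to M(Y)\otimes M(Y)$ the morphisms induced by the structure map and by the diagonal. The following facts will be used constantly.

\begin{lem}\label{basic}
Let $Y$ and $Z$ be $F$-varieties and let $M$ be a motive supported on $Y$.
\begin{enumerate}
\item The motive $M$ is a direct summand of $M\otimes M(Y)$.
\item If there is a morphism $Y\to Z$, or if $Y$ is connected and $Z_{F(Y)}$ is $p$-isotropic, then $M$ is supported on $Z$. In particular, a $p$-isotropic variety supports every motive.
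\item If $M$ is also supported on $Z$, then it is supported on $Y\times Z$.
\item If $M$ is indecomposable, then it is supported on a connected component of $Y$.
\item If $E/F$ is finite separable and an $E$-motive $S$ is supported on an $E$-variety $W$, then $\CCor S$ is supported on $\CCor W$.
\end{enumerate}
\end{lem}

\begin{proof}
For $M=N\otimes M(Y)$, the diagonal gives a section of $1\otimes\varepsilon:M\otimes M(Y)\to M$. The existence of such a section passes to direct summands. This proves (1), and (3) follows by applying (1) twice.

In both cases of (2) there is a morphism $f:M(Y)\to M(Z)$ with $\varepsilon f=\varepsilon$. Then $(1\otimes f)\Delta$ makes $M(Y)$ a direct summand of $M(Y)\otimes M(Z)$. The last assertion of (2) is the case $Y=\Spec F$.

Assertion (4) is the Krull--Schmidt theorem. For (5), the variety $W$ maps to $(\CCor W)_E$, so that (2) and the projection formula apply.
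\end{proof}

For the rest of this section, $Y$ is a geometrically connected variety. We put $K=F(Y)$ and denote by $\eta\in Y(K)$ the generic point.

Consider the additive category whose objects are the $F$-motives, with morphisms and composition given by
$$\Hom_Y(M,N)=\Hom(M\otimes M(Y),N),\qquad g\ast f=g\circ(f\otimes 1)\circ(1\otimes\Delta).$$
Let $\cP(Y)$ be its idempotent completion. Its objects may be thought of as families of motives parametrized by $Y$. There is an additive functor
$$\pi:\cP(Y)\longrightarrow \HM(F),\qquad M\mapsto M\otimes M(Y),\quad f\mapsto (f\otimes 1)\circ(1\otimes\Delta),$$
which commutes with field extensions. Any point $y\in Y(L)$ over an extension $L/F$ defines an additive functor
$$y^*:\cP(Y)\longrightarrow \HM(L),\qquad M\mapsto M_L,\quad f\mapsto f_L\circ(1\otimes y).$$

For the generic point, the next lemma is the homological form of an argument of Vishik and Zainoulline \cite{VZ}. What we gain from homological equivalence is that it holds for a rational point too.

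\begin{lem}\label{lift}
Let $y\in Y(L)$ be either the generic point, with $L=K$, or a rational point, with $L=F$. For any $F$-motive $M$, every direct summand of $M_L$ is the image under $y^*$ of a direct summand of $M$ in $\cP(Y)$. Moreover, two objects of $\cP(Y)$ with isomorphic images are isomorphic.
\end{lem}

\begin{proof}
Idempotents and units lift modulo a nilpotent ideal. It is therefore enough to show that $y^*$ is full, and that its kernel on each ring $\End_Y(M)$ is nilpotent.

If $y$ is rational, a morphism $f$ is the image of $f\circ(1\otimes\varepsilon)$. If $y=\eta$, it suffices to check fullness on Tate twists of the motives of two varieties $X$ and $X'$. There $\eta^*$ is induced by the restriction of cycles from $X\times Y\times X'$ to the generic fibre $(X\times X')_K$, which is surjective.

Since $Y$ is geometrically connected, $H_0(M(Y))$ is spanned by the class of $y$. So if $y^*f=0$, then $H_*(f)$ vanishes on $H_*(M)\otimes H_0(M(Y))$. The $r$-fold diagonal sends a class of degree $i<r$ to a sum of tensors, each having a factor of degree $0$. A product of $r$ elements of the kernel thus vanishes on $H_*(M)\otimes H_i(M(Y))$ for all $i<r$. For $r>2\dim Y$ it is zero, because $H_*$ is faithful.
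\end{proof}

Let us call a $K$-motive \emph{constant} if it is a direct summand of $M_K$ for some $F$-motive $M$.

\begin{theorem}\label{corr}
There is a bijection $S\mapsto U(S)$ from the isomorphism classes of indecomposable constant $K$-motives to the isomorphism classes of indecomposable $F$-motives supported on $Y$. It has the following properties.
\begin{enumerate}
\item One has $U(S)_K\simeq S\oplus S'$ with $\nu(S')>\nu(S)$.
\item The motive $U(S)$ is supported on an $F$-variety $Z$ if and only if $S$ is supported on $Z_K$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $S$ be a constant motive. By Lemma \ref{lift} there is an object $\cS$ of $\cP(Y)$, unique up to isomorphism, with $\eta^*\cS\simeq S$. Put $\widetilde S=\pi(\cS)$. The operation $S\mapsto\widetilde S$ respects direct sums and sends $M_K$ to $M\otimes M(Y)$. In particular $\widetilde S$ is supported on $Y$.

Over $K$, the point $\eta$ is a rational point of $Y_K$. The objects $\cS_K$ and $S$ of $\cP(Y_K)$ have isomorphic images under $\eta^*$, so they are isomorphic by the other case of Lemma \ref{lift}. Applying $\pi$, we get $(\widetilde S)_K\simeq S\otimes M(Y_K)$. Now $M(Y_K)=\one\oplus Y^+$ with $\nu(Y^+)>0$, and therefore
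\begin{equation}\label{tri}
(\widetilde S)_K\simeq S\oplus (S\otimes Y^+),\qquad \nu(S\otimes Y^+)>\nu(S).
\end{equation}

Assume that $S$ is indecomposable. By \eqref{tri}, exactly one term of a complete decomposition of $\widetilde S$ contains $S$ over $K$. We define $U(S)$ to be this term. It satisfies (1), and all the other terms $P$ satisfy $\nu(P)>\nu(S)$. Property (1) shows that $U(S)$ determines $S$.

Conversely, let $P$ be an indecomposable motive supported on $Y$, and write $P_K=\bigoplus_i S_i$ with each $S_i$ indecomposable. Then $P$ is a direct summand of $P\otimes M(Y)\simeq\bigoplus_i\widetilde{S_i}$, hence of some $\widetilde{S_i}$. As $S_i$ is a summand of $P_K$, we have $\nu(P)\leq\nu(S_i)$. This forces $P\simeq U(S_i)$.

It remains to prove (2). If $U(S)$ is supported on $Z$, then $S$ is supported on $Z_K$ by (1). Assume that $S$ is a summand of $M_K$ and is supported on $Z_K$. By Lemma \ref{basic}(1) it is a summand of $(M\otimes M(Z))_K$. So $U(S)$ is a summand of $M\otimes M(Z)\otimes M(Y)$.
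\end{proof}

The motive $U(\one)$ is the indecomposable summand of $M(Y)$ which carries $H_0$. When $Y$ is projective homogeneous, it is the upper motive of $Y$ in the sense of Karpenko \cite{upper}. Theorem \ref{corr} says that every indecomposable motive supported on $Y$ is an upper motive, with a coefficient $S$ defined over the function field.

To use this result we need to compute modulo a family of varieties. For any extension $L/F$, let $R(L)$ be the free abelian group on the isomorphism classes of indecomposable $L$-motives. Each $L$-motive $M$ has a class $[M]\in R(L)$, which determines it up to isomorphism.

\begin{df}
Let $\fa$ be a set of $F$-varieties. An $L$-motive is \emph{negligible} for $\fa$ if each of its indecomposable summands is supported on $Z_L$ for some $Z\in\fa$. We denote by $R(L;\fa)$ the quotient of $R(L)$ by the classes of negligible motives. An element of $R(F;\fa)$ is \emph{supported on} a variety $Z$ if its image in $R(F;\fa\cup\{Z\})$ is zero.
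\end{df}

The group $R(L;\fa)$ is free on the non-negligible indecomposable motives. Those which have a nonzero coefficient in an element $x$ are called the \emph{constituents} of $x$. Thus $x$ is supported on $Z$ exactly when all its constituents are. By Lemma \ref{basic}, extension of scalars and corestriction preserve negligible motives, so they act on these groups.

\begin{cor}\label{ff}
Let $Y$ be a geometrically connected variety and $K=F(Y)$. If $x\in R(F;\fa)$ is nonzero and supported on $Y$, then $x_K\neq 0$ in $R(K;\fa)$. In particular, two motives which are supported on $Y$ and isomorphic over $K$ are isomorphic.
\end{cor}

\begin{proof}
Among the constituents of $x$, choose $U(S)$ with $\nu(S)$ minimal. By Theorem \ref{corr}(1), the motive $S$ occurs once in $U(S)_K$ and occurs in no other constituent over $K$. It is not negligible, by Theorem \ref{corr}(2). So it is a constituent of $x_K$. For the last assertion take $\fa=\emptyset$.
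\end{proof}

\section{Finite extensions and primitive classes}

We now deal with varieties which are not geometrically connected. Fix a set $\fa$ of $F$-varieties and a finite Galois extension $L/F$ with group $G$.

\begin{df}
An element $x\in R(F;\fa)$ is \emph{primitive} if $x_E=0$ in $R(E;\fa)$ for every intermediate field $F\subsetneq E\subset L$.
\end{df}

A primitive element stays primitive when $\fa$ is enlarged. The first lemma follows the pattern of the Green correspondence \cite{green}.

\begin{lem}\label{weil}
Let $E$ be an intermediate field of $L/F$ and let $Z$ be an $E$-variety. A primitive element which is supported on $\CCor_{E/F}Z$ is supported on $\Res_{E/F}Z$.
\end{lem}

\begin{proof}
Let $\Omega$ be the set of $F$-embeddings of $E$ in $L$, and let $Z_\omega$ be the base change of $Z$ along $\omega\in\Omega$. For a nonempty subset $J\subset\Omega$, let $E_J$ be the fixed field of the stabilizer of $J$ in $G$. The product $\prod_{\omega\in J}Z_\omega$ descends to an $E_J$-variety $Z_J$. If $|J|=1$ then $\CCor Z_J\simeq\CCor Z$, whereas $Z_\Omega=\Res_{E/F}Z$. Put
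$$\fa_k=\fa\cup\{\CCor Z_J\ :\ |J|\geq k\}.$$
It suffices to show, for $1\leq k<|\Omega|$, that a primitive element $x$ which vanishes in $R(F;\fa_k)$ vanishes in $R(F;\fa_{k+1})$. From now on we compute in the latter group, and ``negligible'' refers to $\fa_{k+1}$.

Suppose that $x$ has a constituent $Q$. It is supported on $\CCor Z_J$ for some $J$ with $|J|=k$. Put $E'=E_J$ and $W=Z_J$, and write $(\CCor W)_{E'}=W\sqcup W'$. We first observe the following.

\medskip
\noindent$(\ast)$\quad\emph{An $E'$-motive supported on $W$ is negligible if it is also supported on $W'$, or on $(\CCor Z_{J'})_{E'}$ for a subset $J'$ of cardinality $k$ which is not conjugate to $J$.}
\medskip

Indeed, the product of $W$ with either variety becomes over $L$ a disjoint union of varieties $\prod_{\omega\in J}Z_\omega\times\prod_{\omega\in I}Z_\omega$, with $|I|=k$ and $I\neq J$. Forgetting the coordinates of the second factor indexed by $I\cap J$ maps this piece to $\prod_{\omega\in I\cup J}Z_\omega$. These maps are compatible with $\Gal(L/E')$, and $|I\cup J|>k$. So the product maps over $E'$ to a disjoint union of members of $\fa_{k+1}$, and $(\ast)$ follows from Lemma \ref{basic}.

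The motive $Q$ is a summand of $Q\otimes M(\CCor W)\simeq \CCor(Q_{E'}\otimes M(W))$. Hence it is a summand of $\CCor S$ for some indecomposable $S$ supported on $W$. This $S$ is not negligible, because $Q$ is not. The base change formula and Lemma \ref{basic}(5) give
\begin{equation}\label{mackey}
(\CCor S)_{E'}\simeq S\oplus S',\qquad\text{with $S'$ supported on $W'$.}
\end{equation}
By $(\ast)$, the motive $S$ is not a summand of $S'$. If $S$ did not occur in $Q_{E'}$, then $Q_{E'}$ would be a summand of $S'$. The motive $Q_{E'}\otimes M(W)$ would be negligible by $(\ast)$, and so would $Q$. Therefore $S$ occurs exactly once in $(\CCor S)_{E'}$ and exactly once in $Q_{E'}$.

Let $Q_1$ be any constituent of $x$ such that $S$ occurs in $(Q_1)_{E'}$. It is supported on some $\CCor Z_{J'}$ with $|J'|=k$, and $(\ast)$ shows that $J'$ is conjugate to $J$. As above, $Q_1$ is then a summand of $\CCor S_1$ for an indecomposable $S_1$ supported on $W$. Formula \eqref{mackey} for $S_1$ and $(\ast)$ give $S_1\simeq S$. If $Q_1$ were not isomorphic to $Q$, then $Q\oplus Q_1$ would be a summand of $\CCor S$, and $S$ would occur twice in $(\CCor S)_{E'}$. So $Q_1\simeq Q$.

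It follows that $S$ is a constituent of $x_{E'}$. But $G$ is transitive on $\Omega$ and $J$ is a proper nonempty subset, so $E'\neq F$. This contradicts the primitivity of $x$.
\end{proof}

We identify finite $G$-sets with the finite \'etale $F$-schemes split by $L$. The next proof uses the averaging argument of Higman \cite{higman}.

\begin{lem}\label{artin}
Let $L'/F$ be a Galois subextension of $L/F$ whose degree is divisible by $p$. A primitive element supported on $\Spec L'$ is zero.
\end{lem}

\begin{proof}
Put $\Gamma=\Gal(L'/F)$ and let $Q$ be a motive supported on $\Spec L'$. The group $\Gamma$ acts on the ring $B=\End(Q_{L'})$. Choose a section of $1\otimes\varepsilon:Q\otimes M(\Spec L')\to Q$, as in the proof of Lemma \ref{basic}. Its components over $L'$ are the conjugates of an element $u\in B$, and $\sum_{\sigma\in\Gamma}\sigma(u)=1$.

For a finite $\Fp[\Gamma]$-module $V$, we regard $B\otimes V$ as a right $B$-module with the diagonal action of $\Gamma$. If $V\to V''$ is a surjection of modules with an $\Fp$-linear section $t$, then
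$$b\otimes v\longmapsto\sum_{\sigma\in\Gamma}\sigma(u)\,b\otimes\sigma t\sigma^{-1}(v)$$
is a $B$-linear and $\Gamma$-equivariant section of $B\otimes V\to B\otimes V''$. Hence $B\otimes V$ depends, up to isomorphism, only on the composition factors of $V$.

Let $A$ and $A'$ be finite $\Gamma$-sets such that $\Fp[A]$ and $\Fp[A']$ have the same composition factors. An isomorphism $B\otimes\Fp[A]\simeq B\otimes\Fp[A']$ is a $\Gamma$-invariant invertible matrix over $B$, that is, a $\Gamma$-invariant isomorphism
$$f:(Q\otimes M(A))_{L'}\longrightarrow (Q\otimes M(A'))_{L'}.$$
We have $f=\sum_\sigma\sigma(f\circ(u\otimes 1))$. So $f$ is the norm of a cycle, and it is defined over $F$. The same holds for $f^{-1}$, and thus $Q\otimes M(A)\simeq Q\otimes M(A')$.

Let $C$ and $C'$ run through the cyclic subgroups of $\Gamma$ of order prime to $p$, up to conjugacy. The matrix $\big(|(\Gamma/C)^{C'}|\big)$ is triangular with nonzero diagonal. So there are integers $n>0$ and $a_C$ such that $n=\sum_Ca_C|(\Gamma/C)^g|$ for all $g\in\Gamma$ of order prime to $p$. This is a relation between the Brauer characters of permutation modules, hence between their composition factors. The previous paragraph gives
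$$n[Q]=\sum_Ca_C\,[Q\otimes M(\Gamma/C)]=\sum_Ca_C\,\CCor\,[Q_{L'^C}].$$
Apply this to the constituents of a primitive element $x$ supported on $\Spec L'$. No $C$ equals $\Gamma$, since $p$ divides $|\Gamma|$. We obtain $nx=0$, and so $x=0$.
\end{proof}

A finite group is \emph{$p$-hypoelementary} if it has a normal $p$-subgroup with cyclic quotient. Such a group has a normal Sylow $p$-subgroup. We use the following theorem of Conlon (\cite{conlon}, see also \cite[\S 5.5]{benson}): if $A$ and $A'$ are finite $G$-sets and $|A^H|=|A'^H|$ for every $p$-hypoelementary subgroup $H$, then the $\Fp[G]$-modules $\Fp[A]$ and $\Fp[A']$ are isomorphic.

\begin{lem}\label{divisible}
Let $E$ be an intermediate field of $L/F$ whose degree over $F$ is divisible by $p$. A primitive element $x$ supported on $\Spec E$ is zero.
\end{lem}

\begin{proof}
Assume first that $G$ is not $p$-hypoelementary. The matrix $\big(|(G/H)^{H'}|\big)$, indexed by the conjugacy classes of all subgroups, is triangular with nonzero diagonal. So there are $G$-sets $A$ and $A'$ which have the same number of fixed points under every proper subgroup, but with $n=|A^G|-|A'^G|\neq0$. Conlon's theorem gives $M(A)\simeq M(A')$, since equivariant maps of permutation modules are correspondences. Multiplying $x$ by $[M(A)]-[M(A')]=0$ and using primitivity, we get $nx=0$.

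Assume now that $G$ has a normal Sylow $p$-subgroup $P$. Put $F_1=L^P$ and $H=\Gal(L/E)$. As $H\cap P\neq P$, there is a normal subgroup $P'$ of $P$, of index $p$, which contains $H\cap P$. The variety $\Spec F_1$ is $p$-isotropic, so it supports $x$. Hence $x$ is supported on $\Spec(E\otimes_FF_1)$. This is a union of copies of $\Spec L^{H\cap P}$, so it maps to $\Spec L^{P'}$.

Regard $Z=\Spec L^{P'}$ as an $F_1$-variety. By Lemma \ref{weil}, the element $x$ is supported on $\Res_{F_1/F}Z$, hence on $\Res_{F_1/F}Z\times\Spec F_1$. The latter scheme is the product over $F_1$ of the conjugates of $Z$. It is a union of copies of $\Spec L'$, where $L'$ is the fixed field of $\bigcap_{g\in G}gP'g^{-1}$. The extension $L'/F$ is Galois of degree divisible by $p$, and Lemma \ref{artin} gives $x=0$.
\end{proof}

We can now remove the connectedness assumption from Corollary \ref{ff}.

\begin{prop}\label{key}
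Let $Y$ be any $F$-variety, and let $x\in R(F;\fa)$ be nonzero and supported on $Y$. There is a finitely generated extension $K/F$ such that $Y_K$ is $p$-isotropic and $x_K\neq0$ in $R(K;\fa)$.
\end{prop}

\begin{proof}
Choose $L/F$ finite Galois such that the components of $Y_L$ are geometrically connected. Replace $F$ by an intermediate field which is maximal among those over which $x$ is nonzero. Then $x$ is primitive.

The components of $Y$ have the form $Y_i=\CCor_{E_i/F}Z_i$, for $1\leq i\leq r$, with $E_i\subset L$ and $Z_i$ geometrically connected. Let $I$ be the set of indices $i$ such that $[E_i:F]$ is prime to $p$. For $i\in I$ put $W_i=\Res_{E_i/F}Z_i$, and let $\fb=\fa\cup\{W_i:i\in I\}$.

We claim that $x$ vanishes modulo $\fb\cup\{Y_1,\dots,Y_j\}$ for all $0\leq j\leq r$. This holds for $j=r$ by assumption. Suppose that it holds for some $j\geq1$. The image of $x$ modulo $\fb\cup\{Y_1,\dots,Y_{j-1}\}$ is then primitive and supported on $Y_j$. If $j\in I$, this image is supported on $W_j\in\fb$ by Lemma \ref{weil}, so it is zero. If $j\notin I$, it is supported on $\Spec E_j$, so it is zero by Lemma \ref{divisible}. The claim follows, and thus $x=0$ in $R(F;\fb)$.

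Add the varieties $W_i$ to $\fa$ one at a time. We find a set $\fa'\supset\fa$ and an index $i\in I$ such that the image of $x$ in $R(F;\fa')$ is nonzero and supported on $W_i$. The variety $W_i$ is geometrically connected. Over $K=F(W_i)$, Corollary \ref{ff} shows that $x_K$ is nonzero in $R(K;\fa')$, hence in $R(K;\fa)$. Finally $Z_i$ has a point over $E_i\otimes_FK$, so $Y_K$ has a zero-cycle of degree $[E_i:F]$.
\end{proof}

\section{Isotropic criterion of motivic equivalence}

\begin{prop}\label{detect}
Let $\fa$ be a set of $F$-varieties, and let $x\in R(F)$ have a nonzero image in $R(F;\fa)$. There is an extension $K/F$ over which every member of $\fa$ is $p$-anisotropic, and such that $x_K$ is nonzero modulo the motives supported on $p$-anisotropic $K$-varieties.
\end{prop}

\begin{proof}
Consider pairs $(K,\fb)$, where $K$ is an extension of $F$ and $\fb$ is a set of $K$-varieties containing the base changes of the members of $\fa$. Call such a pair \emph{admissible} if $x_K\neq0$ in $R(K;\fb)$. We say that $(K',\fb')$ extends $(K,\fb)$ if $K\subset K'$ and $\fb'$ contains the base changes of the members of $\fb$. The pair $(F,\fa)$ is admissible. In an admissible pair all members of $\fb$ are $p$-anisotropic, since otherwise $R(K;\fb)=0$.

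Let $(K,\fb)$ be admissible and let $Y$ be a $K$-variety. There is an admissible extension $(K',\fb')$ such that $Y_{K'}$ either belongs to $\fb'$ or is $p$-isotropic. Indeed, if $(K,\fb\cup\{Y\})$ is not admissible, then $x_K\in R(K;\fb)$ is supported on $Y$, and Proposition \ref{key} applies over $K$.

Next, the union $(K,\fb)$ of a chain of admissible pairs is admissible. To see this, write $x=[M]-[N]$. If $x_K=0$ in $R(K;\fb)$, there is an isomorphism $M_K\oplus A\simeq N_K\oplus B$, where $A$ and $B$ are summands of finite sums of Tate twists of motives $M(X\times Z)$ with $Z\in\fb$. This involves finitely many varieties and cycles, all of which come from one pair of the chain. The required identities between morphisms already hold there, because extension of scalars is faithful. That pair is then not admissible, a contradiction.

Well-order the isomorphism classes of $K$-varieties. By the last two paragraphs and transfinite recursion, any admissible $(K,\fb)$ has an admissible extension $(K^+,\fb^+)$ over which each $K$-variety is $p$-isotropic or isomorphic to a member of $\fb^+$. Iterate this construction countably many times, starting from $(F,\fa)$, and let $(K,\fb)$ be the union. Every $K$-variety is defined at a finite stage of the iteration. So $\fb$ consists, up to isomorphism, of exactly the $p$-anisotropic $K$-varieties.
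\end{proof}

\begin{theorem}\label{main}
Let $M$ and $N$ be two motives over $F$, and let $Y$ be an $F$-variety.
\begin{enumerate}
\item The motives $M$ and $N$ are isomorphic if and only if $(M_K)^{\is}\simeq(N_K)^{\is}$ for every field extension $K/F$.
\item The motive $M$ is supported on $Y$ if and only if $(M_K)^{\is}=0$ for every field extension $K/F$ such that $Y_K$ is $p$-anisotropic.
\end{enumerate}
\end{theorem}

\begin{proof}
Both conditions are clearly necessary. For the converse in (1), apply Proposition \ref{detect} to $x=[M]-[N]$ and $\fa=\emptyset$. For the converse in (2), apply it to $x=[M]$ and $\fa=\{Y\}$.
\end{proof}

Karpenko \cite{upper,outer} proved that the indecomposable summands of a projective homogeneous variety under a $p$-inner group are Tate twists of upper motives. Each of them is thereby attached to a function field. In that setting the isotropic part is the Tate trace of \cite{traces}, and Theorem \ref{main}(1) becomes the classification by higher Tate traces. It turns out that every indecomposable motive is attached to a field in the same way.

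\begin{cor}\label{vertex}
For any indecomposable motive $P$ there is an extension $K/F$ with $(P_K)^{\is}\neq0$, such that an $F$-variety supports $P$ if and only if it is $p$-isotropic over $K$.
\end{cor}

\begin{proof}
Apply Proposition \ref{detect} to $x=[P]$ and to a set $\fa$ of representatives of the varieties which do not support $P$. These varieties stay $p$-anisotropic over $K$. A variety which supports $P$ is $p$-isotropic over $K$, since $(P_K)^{\is}\neq0$.
\end{proof}

For the whole motives of two geometrically connected varieties, a single function field reduces the comparison to the case of varieties with rational points.

\begin{crit}\label{twovar}
Let $X$ and $X'$ be geometrically connected varieties. Their motives are isomorphic if and only if $X$ and $X'$ are $p$-equivalent and their motives are isomorphic over $F(X\times X')$.
\end{crit}

\begin{proof}
The group $\Hom(M(X),\one)$ is spanned by $\varepsilon$. So $X$ is $p$-isotropic over a given field exactly when $\one$ is a summand of its motive over that field. Varieties with isomorphic motives are therefore $p$-equivalent. Conversely, if $X$ and $X'$ are $p$-equivalent, both motives are supported on $X\times X'$ by Lemma \ref{basic}, and Corollary \ref{ff} applies.
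\end{proof}

\begin{rem}\label{chow}
Let $M$ and $N$ be Chow motives whose homologically trivial endomorphisms are nilpotent. Any isomorphism between them in $\HM(F)$ lifts to an isomorphism of Chow motives: lift it and its inverse, and both composites are unipotent. For such motives, Theorem \ref{main}(1) and Criterion \ref{twovar} are criteria of isomorphism in $\CM(F;\Fp)$.
\end{rem}

\begin{rem}
Finitely generated extensions do not suffice in Theorem \ref{main}. Take $p=2$ and $F=\mathbb{C}(t_1,t_2,\dots)$. Let $C$ be a complex elliptic curve without complex multiplication, and let $P\neq0$ be the summand of $M(C_F)$ defined by $e=\Delta_C-[0\times C]-[C\times 0]$. Over any extension, $e$ has even intersection with every divisor on $C\times C$.

A finitely generated extension $K/F$ is flexible, that is, purely transcendental of infinite degree over a subfield. Vishik \cite{isonum} proved that over a flexible field of characteristic zero, a cycle which is numerically trivial modulo $p$ is, modulo $p$, a sum of push-forwards from $p$-anisotropic varieties. So the identity of $P_K$ factors through Tate twists of motives of such varieties, and $(P_K)^{\is}=0$ for all these $K$. The same example shows that isotropic parts cannot be replaced by Tate traces or by numerical motives.
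\end{rem}

\section{Higher Tits indices of arbitrary semisimple groups}

Let $G$ and $G'$ be two semisimple groups over $F$, whose Dynkin diagrams are identified compatibly with the $\ast$-actions. We use the notation of \cite{dec}. For an extension $K/F$ and a subset $\Theta$ of the diagram which is $\ast$-invariant over $K$, the variety of parabolic subgroups of type $\Theta$ is $X_{\Theta,G_K}$. The whole diagram corresponds to Borel subgroups. The two groups have \emph{the same higher Tits $p$-indices} if, for all such pairs $(K,\Theta)$, the variety $X_{\Theta,G_K}$ is $p$-isotropic exactly when $X_{\Theta,G'_K}$ is.

We need two results of Chernousov, Gille and Merkurjev \cite[Theorems 7.5 and 8.2]{CGM} (see also \cite{brosnan}). Suppose first that $G$ has a parabolic subgroup of type $\Theta$, and let $G_\Theta$ be the semisimple part of a Levi subgroup. Then the Chow motive of $X_{\Theta,G}$ is a sum of Tate twists of corestrictions of projective homogeneous varieties under $G_\Theta$, taken over finite separable extensions. The extensions, types and twists depend only on $\Theta$ and on the diagram with its $\ast$-action.

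Second, an endomorphism of the Chow motive of a projective homogeneous variety is nilpotent if it vanishes over a field extension. These varieties are cellular over $\bar F$, so their homologically trivial endomorphisms are nilpotent and Remark \ref{chow} applies.

The next statement is proved in \cite{dec} for $p$-inner groups, and in \cite{aupper} for a class of $p'$-inner groups. Criterion \ref{twovar} gives it with no assumption on the $\ast$-action, so that trialitarian groups and all Weil transfers are covered.

\begin{crit}[Criterion for semisimple groups]
The groups $G$ and $G'$ have the same higher Tits $p$-indices if and only if the Chow motives modulo $p$ of $X_{\Theta,G_K}$ and $X_{\Theta,G'_K}$ are isomorphic for all pairs $(K,\Theta)$. In that case $G$ and $G'$ are motivic equivalent modulo $p$ in the sense of \cite{dec}.
\end{crit}

\begin{proof}
We saw in the proof of Criterion \ref{twovar} that the motive detects $p$-isotropy, which gives one implication. We prove the other by induction on the rank, over all base fields at once. We may assume that $K=F$ and that $\Theta$ is not empty.

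The varieties $X=X_{\Theta,G}$ and $X'=X_{\Theta,G'}$ are $p$-equivalent by assumption. By Criterion \ref{twovar} and Remark \ref{chow}, we may replace $F$ by $F(X\times X')$. Both groups then have a parabolic subgroup of type $\Theta$.

Over any extension of $F$, the variety of type $\Psi$ for $G_\Theta$ has a rational point if and only if the variety of type $\Theta\cup\Psi$ for $G$ has one. The same holds for $G'$. Hence $G_\Theta$ and $G'_\Theta$ have the same higher Tits $p$-indices. Their rank is smaller than that of $G$. By induction, the above decompositions of the motives of $X$ and $X'$ are isomorphic term by term.

The last assertion follows by corestriction.
\end{proof}

\section{Motivic equivalence of torsors}

Let $X_0$ be a geometrically connected variety. We say that $X$ is a \emph{generically trivial form} of $X_0$ if $X$ and $X_0$ become isomorphic over $F(X)$. Severi--Brauer varieties are generically trivial forms of projective spaces. More generally, let $X_0$ be a smooth projective equivariant compactification of a smooth connected algebraic group $G$. A variety obtained by twisting $X_0$ by a $G$-torsor contains that torsor as a dense open subset, so it is a generically trivial form of $X_0$. This applies to toric varieties, to wonderful compactifications of adjoint groups and to abelian varieties.

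\begin{crit}[Criterion for generically trivial forms]\label{forms}
Two generically trivial forms of the same variety have isomorphic motives if and only if they are $p$-equivalent.
\end{crit}

\begin{proof}
Two such forms $X$ and $X'$ are isomorphic over $F(X\times X')$, so Criterion \ref{twovar} applies.
\end{proof}

Two Severi--Brauer varieties of the same dimension have isomorphic motives modulo $p$ exactly when the $p$-primary parts of their Brauer classes generate the same subgroup \cite{dec}. For abelian varieties, whose motives do not split over any field, subgroups are replaced by modules over the endomorphism ring. Related results on the integral motives of curves of genus one are proved in \cite{LSS}.

\begin{crit}[Criterion for abelian varieties]
Let $X$ and $X'$ be torsors under an abelian variety $A$, and let $\xi$ and $\xi'$ be the $p$-primary components of their classes in $H^1(F,A)$. The motives of $X$ and $X'$ are isomorphic if and only if $\xi$ and $\xi'$ generate the same $\End_F(A)$-submodule of $H^1(F,A)$.
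\end{crit}

\begin{proof}
By Criterion \ref{forms} and symmetry, it suffices to show that $X'$ is $p$-isotropic over $F(X)$ if and only if $\xi'\in\End_F(A)\xi$.

The period and the index of a torsor have the same prime divisors \cite{LT}. So $X'_{F(X)}$ is $p$-isotropic if and only if $\xi'$ vanishes over $F(X)$. Let $X''$ be a torsor with class $\xi'$. The condition means that there is a rational map from $X$ to $X''$. Such a map is a morphism, and by rigidity it is equivariant with respect to a unique $\varphi\in\End_F(A)$. A $\varphi$-equivariant morphism $X\to X''$ exists if and only if $\varphi_*[X]=\xi'$.

If $\varphi_*[X]=\xi'$, taking $p$-primary components gives $\varphi_*\xi=\xi'$. Conversely $\xi$ is an integer multiple of $[X]$, so any element of $\End_F(A)\xi$ has the form $\varphi_*[X]$.
\end{proof}

\end{document}
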